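# Modular nuclearity and the minimal length in integrable quantum field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operator-algebraic construction of bosonic and fermionic scalar integrable models with non-constant scattering function has so far produced local operators only above a minimal length, and only for regular scattering functions with $S(0)=-1$. We remove the minimal length for the sinh-Gordon and staircase models at every coupling. For large double cones we remove both the sign condition and the boundedness part of regularity. We also show that modular nuclearity fails at small distances for some regular scattering functions with $S(0)=-1$.

## 1. Results

A *scattering function* is a meromorphic function $S$ on $\mathbb C$, holomorphic and bounded on $0\le\operatorname{Im}\zeta\le\pi$, such that
$$S(\zeta)^{-1}=S(-\zeta)=\overline{S(\bar\zeta)}=S(\zeta+i\pi).$$
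Then $S(0)=\pm1$, and $|S|\le1$ on the strip. One calls $S$ *regular* if it is holomorphic and bounded on a wider strip $-\epsilon<\operatorname{Im}\zeta<\pi+\epsilon$.

Every $S$ defines a Borchers triple $(\mathcal M,U,\Omega)$ on a Hilbert space $\mathcal H$, with $\mathcal M$ the algebra of the right wedge $W_R$ [L08]. We set the mass equal to $1$. Let $\Delta,J$ be the modular data of $(\mathcal M,\Omega)$, and define
$$\Xi(s):\mathcal M\to\mathcal H,\qquad \Xi(s)A=\Delta^{1/4}U(0,s)A\Omega ,$$
$$s_*(S)=\inf\{s>0:\Xi(s)\text{ is nuclear}\}\in[0,\infty].$$
By (2.4) below, $\Xi(s)$ is nuclear for all $s>s_*$.

Bostelmann and Cadamuro grade the triple and define field algebras $\mathcal F(O_{x,y})=\mathcal M_x^{\mathsf t}\cap\mathcal M_y'$. Here $\mathsf t$ is the twist by the grading, and $O_{x,y}=(W_R+x)\cap(W_L+y)$ is the double cone of *size* $\sqrt{-(y-x)^2}$. The trivial grading gives the bosonic model, and particle-number parity gives the fermionic one. Using boost covariance, their main theorem reads as follows.

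> **[BC, Theorem 3.8].** Suppose $s_*<\infty$. Then the wedge algebras $\mathcal M^{\mathsf t}$ and $\mathcal M'$ are generated by double cone algebras. Every double cone of size greater than $s_*$ has the Reeh–Schlieder property, twisted Haag duality and weak additivity.

### Previous results

To my knowledge, the best results on the hypothesis are these:

- $s_*=0$ for the constants $S=1$ [BDL, BL] and $S=-1$ [L05].
- $s_*<\infty$ for regular $S$ with $S(0)=-1$ (Alazzawi and Lechner [AL]).

Stronger statements appear in [L08], including $s_*=0$ for all regular $S$ with $S(0)=-1$. They relied on an estimate later found to be incorrect. The corrected result is that of [AL], and it is the one used in [BC].

### New results

For $0<p\le1$, put $\nu_p(\Theta)=\inf\sum_j\|\ell_j\|^p\|\xi_j\|^p$, where the infimum runs over representations $\Theta=\sum_j\ell_j(\cdot)\xi_j$ by bounded functionals and vectors. The map $\Theta$ is *$p$-nuclear* if $\nu_p(\Theta)<\infty$. Nuclearity is the case $p=1$.

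**Theorem A.** *Let $\gamma>0$ and*
$$S(\zeta)=\frac{\sinh\zeta-i\gamma}{\sinh\zeta+i\gamma}.\tag{1.1}$$
*Then $s_*=0$. More precisely, $\Xi(s)$ is $p$-nuclear for all $s>0$ and $0<p\le1$, and*
$$\nu_p(\Xi(s))\le\exp\big(C_{\gamma,p}|\log s|^5\big)\qquad(0<s\le\tfrac12).$$

This is the sinh-Gordon model for $\gamma\le1$ and the staircase model for $\gamma>1$.

**Theorem B.** *Suppose that $S$ has no zeros in some strip $0<\operatorname{Im}\zeta<\kappa$. Then $s_*<\infty$. More precisely, for each $0<p\le1$, the map $\Xi(s)$ is $p$-nuclear for all sufficiently large $s$.*

This covers all regular $S$, with either sign of $S(0)$. It also covers non-regular functions such as $\pm e^{ia\sinh\zeta}$, $a>0$. For $e^{ia\sinh\zeta}$, by contrast, relative commutants of *lightlike* wedge inclusions are trivial [LS].

**Theorem C.** *Let $S_0$ be a scattering function with $S_0(0)=-1$ and $\sup_{\theta\in\mathbb R}|S_0(\theta+i\pi/2)|<1$. Then $s_*(S_0^N)>0$ for all sufficiently large odd $N$. There are regular functions $S_0$ satisfying these hypotheses.*

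Thus the minimal distance in the theorem of [AL] cannot be removed for their whole class. Theorems A and B, together with the quoted theorem, give the following.

**Corollary.** *For the scattering functions (1.1), both the bosonic and the fermionic net have locally generated wedge algebras, and they satisfy the Reeh–Schlieder property, (twisted) Haag duality and weak additivity for every double cone. For every $S$ as in Theorem B, the same holds for all sufficiently large double cones.*

I do not determine whether $s_*>0$ for the remaining non-constant $S$ with finitely many factors of the form (1.1).

### Methods and credit

The contraction argument in Section 2 is Lechner's [L08, §4]. I include it because that section assumes regularity. Section 3 uses the phase-shift intertwiner and thin tubes of [L08, AL], and a second-quantization bound in the style of [BW]. The new point there is to let the width of the tube depend on the energy.

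The main new estimate is Proposition 5, which gives decay like $\exp(-cn^2/\log^3n)$ in the particle number, uniformly over the unit ball of $\mathcal M$. Kozlowski [K] obtained this rate by potential theory for explicit sinh-Gordon form factors. Our argument needs no formula for form factors. Theorem C was suggested by the Hagedorn behaviour of the thermodynamic Bethe ansatz for products of factors (1.1) [CFLNZ].

## 2. The model and an a priori bound

Throughout, $C$ and $c$ are positive constants that may change from line to line. In Sections 2–4 they depend only on $S$ and $p$.

We recall the construction from [BL], [L08, §3] and [BC, §6.1]. The Hilbert space is $\mathcal H=\bigoplus_{n\ge0}\mathcal H_n$, where $\mathcal H_n\subset L^2(\mathbb R^n)$ is defined by
$$\Psi(\dots,\theta_{j+1},\theta_j,\dots)=S(\theta_j-\theta_{j+1})\Psi(\dots,\theta_j,\theta_{j+1},\dots).\tag{2.1}$$
The Hamiltonian $H$ multiplies by $h(\theta)=\sum_j\cosh\theta_j$. The operators $z^\dagger(f)$ and $z(f)=z^\dagger(\bar f)^*$ satisfy $z(f)\Omega=0$ and
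$$z(\eta)z^\dagger(\theta)=S(\theta-\eta)z^\dagger(\theta)z(\eta)+\delta(\theta-\eta).\tag{2.2}$$
The vector $z^\dagger(f_1)\cdots z^\dagger(f_n)\Omega$ is $\sqrt{n!}$ times the orthogonal projection of $f_1\otimes\dots\otimes f_n$ onto $\mathcal H_n$. It equals
$$\frac1{\sqrt{n!}}\sum_{\tau\in\mathfrak S_n}S_\tau(\theta)\prod_kf_{\tau(k)}(\theta_k),\qquad S_\tau(\theta)=\prod_{a<b,\ \tau(a)>\tau(b)}S(\theta_b-\theta_a).\tag{2.3}$$

Let $H^2$ be the Hardy space of the strip $0<\operatorname{Im}\zeta<\pi$. For $f\in H^2$ put $\phi(f)=z^\dagger(f)+z(f(\cdot+i\pi))$. We use two facts from the same references.

**(F1)** If $f(\theta+i\pi)=\overline{f(\theta)}$, the closure of $\phi(f)$ is self-adjoint and affiliated with $\mathcal M'$. Such functions span $H^2$. Hence every $\phi(f)$ commutes with $\mathcal M$ in matrix elements between vectors of finite particle number.

**(F2)** With $\mathbf 1=(1,\dots,1)$, one has $(\Delta^{it}\Psi)_n(\theta)=\Psi_n(\theta+2\pi t\mathbf 1)$. The conjugation $J$ commutes with $H$, and
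$$\Xi(s)A=e^{-sH}\Delta^{1/4}A\Omega.\tag{2.4}$$

Let $D=-i\nabla$, so that $e^{-\lambda\cdot D}$ multiplies Fourier transforms by $e^{-\lambda\cdot t}$. Set
$$\Lambda=\{-\tfrac\pi2<\lambda_1<\dots<\lambda_n<\tfrac\pi2\},\qquad v=\Big(\frac{2j-n-1}{n}\Big)_{j=1}^n\in\Lambda .$$
**In Sections 2–4, $A\in\mathcal M$ satisfies $\|A\|\le1$, and $u=(\Delta^{1/4}A\Omega)_n$ with $n\ge1$.**

**Lemma 1.** *There is a holomorphic function on $\mathbb R^n+i\Lambda$, also denoted $u$, such that for $0<y\le1$ and $\sigma>0$,*
$$|u(\theta+iyv)|\le(Cn/y)^n,\tag{2.5}$$
$$e^{-yv\cdot D}(e^{-\sigma h}u)=(e^{-\sigma h}u)(\cdot+iyv)\quad\text{in }L^2(\mathbb R^n).\tag{2.6}$$

*Proof.* Let $\Psi=(A\Omega)_n$. We first show that for $f_j\in H^2$ and $0\le k\le n$,
$$|\langle\Psi,f_1\otimes\dots\otimes f_n\rangle|\le2^{n/2}\prod_{j\le k}\|f_j(\cdot+i\pi)\|\prod_{j>k}\|f_j\|.\tag{2.7}$$

Consider sets $P$ of disjoint pairs $(l,r)$ with $1\le l\le k<r\le n$. Define $w_k(P)$ as the product of the following factors:

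- $-\delta(\theta_l-\theta_r)$ for each pair;
- for each pair and each unpaired $j$ with $l<j<r$, the factor $S(\theta_l-\theta_j)$ if $j\le k$, and $S(\theta_j-\theta_l)$ if $j>k$;
- $S(\theta_l-\theta_{l'})$ for any two pairs with $l<l'<r<r'$.

Put
$$F_k=\sum_Pw_k(P)\,\langle\Omega,z_IA^*z^\dagger_{I'}\Omega\rangle,$$
where $I$ and $I'$ are the unpaired indices $\le k$ and $>k$. The products $z_I=\prod_{j\in I}z(\theta_j)$ and $z^\dagger_{I'}$ are taken in increasing order.

Test a term against $f_1\otimes\dots\otimes f_n$ with $f_j\in L^2$. For fixed values of the paired variables, the $S$-factors only multiply the remaining $f_j$ by phases. The term is therefore bounded by $\sqrt{|I|!\,|I'|!}\prod\|f_j\|$. So $F_k$ is a multilinear form on $L^2(\mathbb R)$ of norm at most
$$\sum_mm!\binom km\binom{n-k}m\sqrt{(k-m)!(n-k-m)!}=\sqrt{k!(n-k)!}\sum_m\sqrt{\binom km\binom{n-k}m}\le2^{n/2}\sqrt{n!}.$$

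Now fix $k\ge1$. Let $\sum'$ run over those $P$ whose pairs all satisfy $l<k<r$, and let $I,I'$ now be the unpaired indices $<k$ and $>k$. We claim
$$\begin{aligned}F_{k-1}&={\sum}'\,w_{k-1}(P)\langle\Omega,z_I[A^*,z^\dagger(\theta_k)]z^\dagger_{I'}\Omega\rangle,\\ F_k&={\sum}'\,w_k(P)\langle\Omega,z_I[z(\theta_k),A^*]z^\dagger_{I'}\Omega\rangle.\end{aligned}\tag{2.8}$$
In each line, the first term of the commutator gives the terms in which $k$ is unpaired.

In the second term of the first line, move $z^\dagger(\theta_k)$ to the left by (2.2). Contracting it with $i\in I$ gives $-\delta(\theta_i-\theta_k)\prod_{j\in I,\,j>i}S(\theta_i-\theta_j)$. For an old pair $(l,r)$, the factors belonging to $i$ and $k$ cancel if $l<i$, and they give $S(\theta_i-\theta_l)$ if $i<l$. The resulting weight is $w_{k-1}(P\cup\{(i,k)\})$.

In the second line, contracting $z(\theta_k)$ with $i\in I'$ gives $-\delta(\theta_k-\theta_i)\prod_{j\in I',\,j<i}S(\theta_j-\theta_k)$. The old factors cancel if $i<r$, and they give $S(\theta_l-\theta_k)$ if $r<i$. The resulting weight is $w_k(P\cup\{(k,i)\})$. This proves (2.8).

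In (2.8), $w_{k-1}(P)$ depends on $\theta_k$ only through $\chi(\theta_k)=\prod_{(l,r)\in P}S(\theta_k-\theta_l)$. Replacing this factor by $\chi(\theta_k+i\pi)$ gives $w_k(P)$. Applying (F1) to $\chi f_k\in H^2$ yields
$$F_{k-1}(\dots,f_k,\dots)=F_k(\dots,f_k(\cdot+i\pi),\dots).$$
Since $F_0(f_1,\dots,f_n)=\sqrt{n!}\,\langle\Psi,f_1\otimes\dots\otimes f_n\rangle$, iteration proves (2.7).

By (F2), $\hat u(t)=e^{\pi\mathbf 1\cdot t/2}\hat\Psi(t)$. For $l\in\mathbb Z^n$ define the entire function
$$u_l(\zeta)=(2\pi)^{-n/2}\int_{l+[0,1)^n}e^{it\cdot\zeta}\hat u(t)\,dt.$$
For $\lambda=\operatorname{Im}\zeta\in\Lambda$, this is the scalar product of $\Psi$ with a product vector whose factors satisfy
$$\|f_j\|\le Ce^{(\pi/2-\lambda_j)l_j},\qquad\|f_j(\cdot+i\pi)\|\le Ce^{(-\pi/2-\lambda_j)l_j}.$$
Thus (2.7) gives $|u_l(\zeta)|\le C^ne^{(\omega-\lambda)\cdot l}$ for each vertex $\omega=\frac\pi2(-1,\dots,-1,1,\dots,1)$ of the simplex $\overline\Lambda$. Taking geometric means, the same holds for every $\omega\in\overline\Lambda$.

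If $\lambda+[-d,d]^n\subset\overline\Lambda$, it follows that $|u_l(\zeta)|\le C^ne^{-d\sum|l_j|}$. Hence $u(\zeta):=\sum_lu_l(\zeta)$ is holomorphic and bounded by $(C/d)^n$. For $\lambda=yv$ we may take $d=y/(2n)$, which proves (2.5).

Finally, Cauchy's theorem gives
$$\int e^{-it\cdot\theta}(e^{-\sigma h}u_l)(\theta+iyv)\,d\theta=e^{-yv\cdot t}\int e^{-it\cdot\theta}(e^{-\sigma h}u_l)(\theta)\,d\theta .$$
Sum over $l$, using uniform convergence of $\sum u_l$ on the left and $L^2$-convergence on the right. This proves (2.6). ∎

## 3. Counting states: proof of Theorem B

In this section $S$ has no zeros in $0<\operatorname{Im}\zeta<\kappa$, and we take $\kappa\le1$. Then $S$ is holomorphic and zero-free on $|\operatorname{Im}\zeta|<\kappa$. On that strip write $S=S(0)e^{2i\vartheta}$, with $\vartheta$ holomorphic, odd, and real on $\mathbb R$.

**Lemma 2.** *There is $b>0$ such that $\big|\log|S(\theta+i\lambda)|\big|\le b|\lambda|\cosh\theta$ for $|\lambda|\le\kappa/2$.*

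*Proof.* By symmetry assume $\lambda\ge0$. The function $S(\log w)$ is inner on the upper half-plane and holomorphic across $\mathbb R\setminus\{0\}$. Its canonical factorization gives
$$-\log|S(\log w)|=\alpha\operatorname{Im}w+\beta\frac{\operatorname{Im}w}{|w|^2}+\frac12\sum_k\log\Big(1+\frac{4\operatorname{Im}w\operatorname{Im}w_k}{|w-w_k|^2}\Big),$$
with $\alpha,\beta\ge0$ and $\sum_k\operatorname{Im}w_k/(1+|w_k|^2)<\infty$. For $w=e^{\theta+i\lambda}$, the angle between $w$ and each zero $w_k$ is at least $\kappa/2$. Therefore
$$|w-w_k|^2\ge c(|w|^2+|w_k|^2)\ge c\min(1,|w|^2)(1+|w_k|^2).$$
The whole expression is thus at most $C\operatorname{Im}w/\min(1,|w|^2)\le C\lambda e^{|\theta|}$. ∎

Let $\Xi_n(s)$ be the $n$-particle component of $\Xi(s)$, and let $Q_k$ be the spectral projection of $H$ for $[k,k+1)$. Note that $Q_k\Xi_n(s)=0$ unless $n\le k$.

The quantity $\nu_p$ is countably subadditive. It satisfies $\nu_p(TR)\le\|T\|_p^p\|R\|^p$, where $\|T\|_p^p$ is the sum of the $p$-th powers of the singular values of the Hilbert space operator $T$.

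**Lemma 3.** *(a) For $0<\sigma\le1$, $0<\eta\le\kappa/(4n)$ and $k\ge n$,*
$$\nu_p\big(Q_k\Xi_n(2\sigma)\big)\le\frac{Cn}\sigma\,e^{C\eta k^2}\min\Big\{\Big(\frac C{\sigma\eta}\Big)^n,\ e^{C/(\sigma^2\eta)}\Big\}.$$

*(b) The function $u$ on $\mathbb R^n$ extends holomorphically to a tube around $\mathbb R^n$. For small $y>0$, this extension agrees on $\mathbb R^n+iyv$ with the function of Lemma 1. If $S(0)=-1$, then $u(\theta)=0$ whenever two entries of $\theta\in\mathbb R^n$ coincide.*

*Proof.* **Step 1: small imaginary shifts.** We have $e^{-\sigma h}u=(\Delta^{1/4}A_\sigma\Omega)_n$, where $A_\sigma=U(0,\sigma)AU(0,\sigma)^*\in\mathcal M$. Since $\|\Delta^\alpha A_\sigma\Omega\|\le1$ for $0\le\alpha\le\frac12$, the function
$$\lambda\mapsto\|e^{-\lambda\cdot D}(e^{-\sigma h}u)\|$$
is at most $1$ at $\lambda=0$ and $\lambda=\pm\eta\mathbf 1$. By Lemma 1 it is at most $(Cn/\sigma)^n$ at $\lambda=v$. It is log-convex by Hölder's inequality, and $n\eta\le1$. So it is at most $Cn/\sigma$ at $\lambda=\eta v$.

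**Step 2: removing the $S$-symmetry.** On the tube $\max_j|\operatorname{Im}\zeta_j|\le\eta$ define
$$m(\zeta)=e^{-2b\eta h(\zeta)^2}\prod_{i<j}e^{i\vartheta(\zeta_i-\zeta_j)}.$$
Write $\theta=\operatorname{Re}\zeta$. By Lemma 2 and $\cosh(\theta_i-\theta_j)\le2\cosh\theta_i\cosh\theta_j$, the product has modulus at most $e^{b\eta h(\theta)^2}$. Also $\operatorname{Re}(h(\zeta)^2)\ge\cos(2\eta)h(\theta)^2\ge\frac12h(\theta)^2$. Hence $|m|\le1$.

By (2.1), the function $\Phi=me^{-\sigma h}u$ is symmetric if $S(0)=1$ and antisymmetric if $S(0)=-1$.

Suppose that $\max|\lambda_j|\le\eta$ and $f\in\operatorname{dom}e^{-\lambda\cdot D}$. Then $w\mapsto m(\cdot+w\lambda)e^{iw\lambda\cdot D}f$ is continuous on $0\le\operatorname{Im}w\le1$ and holomorphic inside. For real $w$ it equals $e^{iw\lambda\cdot D}(mf)$. Therefore
$$e^{-\lambda\cdot D}(mf)=m(\cdot+i\lambda)e^{-\lambda\cdot D}f.\tag{3.1}$$
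By Step 1,
$$\|e^{-\lambda\cdot D}\Phi\|\le Cn/\sigma\tag{3.2}$$
for $\lambda=\pm\eta\mathbf 1$ and $\lambda=\eta v$. By (anti)symmetry, (3.2) also holds for all permutations of $\eta v$. It then holds on the convex hull of all these points.

This hull contains $\eta\varepsilon/3$ for every $\varepsilon\in\{\pm1\}^n$. To see this, let the first $j$ entries of $\varepsilon$ be $-1$ and the rest $+1$. Averaging $v$ over permutations within these two blocks gives $\bar v=\frac12\varepsilon+(\frac jn-\frac12)\mathbf 1$. Thus $\frac13\varepsilon=\frac23\bar v+\frac13(1-\frac{2j}n)\mathbf 1$.

Averaging the square of (3.2) over $\varepsilon$, we obtain
$$\int|\hat\Phi(t)|^2\prod_j\cosh(2\eta t_j/3)\,dt\le(Cn/\sigma)^2.\tag{3.3}$$
So $\Phi$, and with it $u=e^{\sigma h}\Phi/m$, is holomorphic for $\max|\operatorname{Im}\zeta_j|<\eta/3$. Agreement with Lemma 1 follows from (2.6) and (3.1). The vanishing statement follows from antisymmetry. This proves (b).

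**Step 3: singular values.** Put $g(t)=\cosh(2\eta t/3)^{-1/2}$ and $T=e^{-\sigma\cosh\theta}g(D)$ on $L^2(\mathbb R)$. By (3.3), $RA:=(g(D)^{-1})^{\otimes n}\Phi$ defines a linear map of norm at most $Cn/\sigma$ from $\mathcal M$ into the (anti)symmetric subspace of $L^2(\mathbb R^n)$. We have
$$Q_k\Xi_n(2\sigma)=1_{\{k\le h<k+1\}}\,m^{-1}\,T^{\otimes n}R .$$
The multiplication operator in front has norm at most $e^{8b\eta k^2}$.

The operators $1_{[j,j+1)}(\theta)1_{[l,l+1)}(D)$, $j,l\in\mathbb Z$, are unitarily equivalent. They lie in every Schatten class, because each factors through an operator with Schwartz kernel. Subadditivity of $\|\cdot\|_p^p$ gives
$$\|T\|_p^p\le C\sum_j\sup_{[j,j+1]}e^{-p\sigma\cosh}\ \sum_l\sup_{[l,l+1]}g^p\le\frac C{\sigma\eta}.$$
The singular values $t_j$ of $T$ are at most $e^{-\sigma}$. On either the symmetric or the antisymmetric subspace,
$$\|T^{\otimes n}\|_p^p\le\sum_{j_1\le\dots\le j_n}(t_{j_1}\cdots t_{j_n})^p\le\min\Big\{\|T\|_p^{pn},\ \prod_j(1-t_j^p)^{-1}\Big\}.$$
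The last product is at most $\exp\big(\|T\|_p^p/(1-e^{-p\sigma})\big)$. This proves (a). ∎

*Proof of Theorem B.* Use Lemma 3(a) with $\sigma=1$, $\eta=\kappa/(4k)$ and the second entry of the minimum. Summing over $1\le n\le k$ and using (2.4), we get for $s\ge2$
$$\nu_p(\Xi(s))\le1+\sum_{k\ge1}Ck^2e^{Ck}e^{-p(s-2)k}.$$
The constants do not depend on $s$, so the sum is finite for large $s$. ∎

We also record a bound valid for $0<s\le1$. Take $\sigma=s/3$, $\eta=\kappa/(4k^2)$ and the first entry of the minimum. Since $k^{2n}e^{-psk/6}\le(Cn/s)^{2n}$,
$$\nu_p(\Xi_n(s))\le\frac{Cn}s\sum_{k\ge n}\Big(\frac{Ck^2}s\Big)^ne^{-psk/3}\le\Big(\frac{Cn}s\Big)^{5n}.\tag{3.4}$$

## 4. The sinh-Gordon model: proof of Theorem A

Let $S$ be given by (1.1). It has finitely many zeros in the strip, so Section 3 applies. Moreover $S(0)=-1$, and
$$\varphi(x):=\frac1{2\pi i}\frac{S'(x)}{S(x)}=\frac{\gamma\cosh x}{\pi(\sinh^2x+\gamma^2)}$$
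is a bounded, even *probability* density.

The idea is to apply Jensen's formula along a complex line. Each pair of particles contributes a zero of $u$, of mass one, and an opposing term with density $\varphi$, also of mass one. The net pair interaction turns out to be positive definite.

Let $G(w)=-\log|\tanh(\pi w/4)|$ be the Green function of the strip $|\operatorname{Im}w|<1$ with pole at $0$. For real $x$ and $a>0$ put
$$G_a(x)=G(x/a),\qquad K_a=G_a-G_a*\varphi .$$

**Lemma 4.** *Let $n\ge2$, $L\ge1$ and $0<a\le2$. For distinct $\theta_1,\dots,\theta_n\in[-L,L]$,*
$$\sum_{i\ne j}K_a(\theta_i-\theta_j)\ge c\,a\,\frac{n^2}{L^3}-Cn\log n.$$

*Proof.* Expanding the logarithm gives $G_a(x)=\sum_{m\ge1\text{ odd}}\frac2me^{-\beta_m|x|}$, where $\beta_m=m\pi/(2a)\ge m\pi/4$. Put
$$k_m=e^{-\beta_m|\cdot|}-e^{-\beta_m|\cdot|}*\varphi,\qquad\Sigma_m=\sum_{i\ne j}k_m(\theta_i-\theta_j).$$
Since $k_m(0)\le1$, Fourier inversion gives
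$$\Sigma_m+n\ge\frac1\pi\int\frac{\beta_m}{\beta_m^2+t^2}\Big(\int(1-\cos tx)\varphi(x)\,dx\Big)\Big|\sum_je^{it\theta_j}\Big|^2dt\ge0.$$
For $m=1$ and $|t|\le1/L$, the three factors of the integrand are at least $ca$, $ct^2$ and $n^2\cos^21$. Hence $\Sigma_1\ge can^2/L^3-n$.

For $3\le m\le n$ use $\Sigma_m\ge-n$. For $m>n$ use $k_m\ge-2\|\varphi\|_\infty/\beta_m$, which gives $\Sigma_m\ge-Cn^2/m$. Summing with weights $2/m$ proves the lemma. ∎

**Proposition 5.** *For $n\ge2$, $\theta\in\mathbb R^n$ and $L=\max(1,|\theta_1|,\dots,|\theta_n|)$,*
$$|u(\theta)|\le\exp\big(Cn\log n-cn^2/L^3\big).$$

*Proof.* For $i<j$ put $a_{ij}=v_j-v_i\in(0,2)$ and $w_{ij}=(\theta_i-\theta_j)/a_{ij}$. We may assume $u(\theta)\ne0$. By continuity of $u$, we may also assume that the $w_{ij}$ are distinct and nonzero, both for $\theta$ and for all its permutations. This excludes only finitely many hyperplanes.

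Write $w=x+iy$, let $\theta^{\rm rev}=(\theta_n,\dots,\theta_1)$, and define
$$f_+(w)=u(\theta+wv),\qquad f_-(w)=u(\theta^{\rm rev}-wv).$$
By Lemmas 1 and 3(b), $f_\pm$ is holomorphic on a neighbourhood of $0\le\pm y\le1$, and
$$|f_\pm(w)|\le(Cn/|y|)^n\qquad(0<\pm y\le1).\tag{4.1}$$
Since $v^{\rm rev}=-v$, relation (2.1) gives $f_+=Ef_-$ on the real axis, and hence near it, where
$$E(w)=\prod_{i<j}S(\theta_j-\theta_i+a_{ij}w).$$
By Lemma 3(b), $f_\pm(w_{ij})=0$.

On the real axis $\log|E|=0$. There the Cauchy–Riemann equations give $\partial_y\log|E|=-2\pi\rho(x)$, where
$$\rho(x)=\sum_{i<j}a_{ij}\varphi(\theta_j-\theta_i+a_{ij}x).$$
Let $P(w)=\int G(w-x')\rho(x')\,dx'$. This function is continuous and nonnegative on $|y|\le1$, and it vanishes on $|y|=1$. Its distributional Laplacian is $-2\pi\rho(x)\delta(y)$. Near the real axis, $1_{\{y>0\}}\log|E|$ has the same Laplacian. By Weyl's lemma, their difference is harmonic there.

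Define
$$V(w)=\log|f_\pm(w)|-P(w)+\sum_{i<j}G(w-w_{ij})\qquad(0\le\pm y\le1).$$
Off the real axis $V$ is subharmonic. Near the real axis,
$$V=\log\left|\frac{f_-(w)}{\prod_{i<j}\tanh(\pi(w-w_{ij})/4)}\right|+\big(1_{\{y>0\}}\log|E|-P\big).$$
The quotient is holomorphic and the bracket is harmonic. So $V$ is subharmonic on the whole strip.

Next, $V$ is bounded above. For large $|x|$, (4.1) gives $V\le\text{const}+n\log(1/|y|)$. The right side is locally integrable, so the sub-mean inequality on discs of radius $\frac14$ gives a uniform bound near $y=0$ as well. On compact sets $V$ is bounded above by upper semicontinuity.

On $|y|=1$ we have $V\le n\log(Cn)$. The maximum principle for subharmonic functions bounded above on a strip gives $V(0)\le n\log(Cn)$. Now $G(w_{ij})=G_{a_{ij}}(\theta_j-\theta_i)$ and $P(0)=\sum_{i<j}(G_{a_{ij}}*\varphi)(\theta_j-\theta_i)$. Therefore
$$\log|u(\theta)|\le n\log(Cn)-\sum_{i<j}K_{a_{ij}}(\theta_j-\theta_i).$$

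By (2.1), the left side is invariant under permutations of $\theta$. Averaging over all permutations, with $v$ fixed, gives
$$\log|u(\theta)|\le n\log(Cn)-\frac1{n(n-1)}\sum_{i<j}\ \sum_{k\ne l}K_{a_{ij}}(\theta_k-\theta_l).$$
Apply Lemma 4 and use $\sum_{i<j}a_{ij}=(n^2-1)/3$. ∎

*Proof of Theorem A.* By (2.4) it suffices to treat $s\le\frac12$. Let $n\ge2$ and $L_n=\log(n/s)>1$.

If $h(\theta)\le n^2/s$, then $L\le\log(2n^2/s)\le3L_n$. Otherwise $e^{-sh(\theta)/2}\le e^{-n^2/2}$. In both cases Proposition 5 gives
$$e^{-sh(\theta)/2}|u(\theta)|\le\exp(Cn\log n-cn^2/L_n^3).$$
Since $\int e^{-sh}\le(2/s)^n$, we obtain
$$\|\Xi_n(s)\|\le\exp(CnL_n-cn^2/L_n^3).\tag{4.2}$$

For any nonzero $(p/2)$-nuclear map $\Theta$ into a Hilbert space,
$$\nu_p(\Theta)\le2\,\nu_{p/2}(\Theta)\,\|\Theta\|^{p/2}.\tag{4.3}$$
Indeed, write $\Theta=\sum\alpha_j\ell_j(\cdot)\xi_j$ with $\|\ell_j\|=\|\xi_j\|=1$ and $\alpha_j\ge0$ decreasing, and put $B=\sum\alpha_j^{p/2}$. Let $Q$ project onto the span of $\xi_1,\dots,\xi_M$. Then $\nu_p(Q\Theta)\le M\|\Theta\|^p$, and
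$$\nu_p((1-Q)\Theta)\le\sum_{j>M}\alpha_j^p\le\alpha_{M+1}^{p/2}B\le\frac{B^2}{M+1}.$$
Choosing $M=\lfloor B\|\Theta\|^{-p/2}\rfloor$ proves (4.3).

Combining (3.4), (4.2) and (4.3),
$$\nu_p(\Xi_n(s))\le\exp(CnL_n-cn^2/L_n^3)\qquad(n\ge2).$$
For $n>1/s$ we have $L_n\le2\log n$, so the sum of these terms is bounded independently of $s$. For $2\le n\le1/s$, completing the square bounds the exponent by $CL_n^5\le32C|\log s|^5$, and there are at most $1/s$ such terms. By (3.4), the terms $n=0,1$ contribute at most $1+(C/s)^5$. Summing proves the theorem. ∎

## 5. Failure at small distances: proof of Theorem C

We exhibit exponentially many nearly orthogonal vectors created by wedge-local operators of controlled norm. The first step is a bound on the creation operators.

**Lemma 6.** *Suppose that $S(x)=-1+\sum_{l\ge1}s_lx^l$ with $\sum_{l\ge1}|s_l|r^l\le\frac12$. If $g\in L^2(\mathbb R)$ is supported in an interval of length $r$, then $\|z^\dagger(g)\|\le\sqrt2\|g\|$.*

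*Proof.* We prove the bound on $\mathcal H_n$ by induction on $n$, for all such $g$ at once. It is clear for $n=0$.

Let $\Psi\in\mathcal H_n$ and $\|\Psi\|=\|g\|=1$. Let $\theta_0$ be the midpoint of the interval, and put $g_j=(\theta-\theta_0)^jg$. The induction hypothesis and taking adjoints give $\|z(\bar g_j)\Psi\|\le\sqrt2(r/2)^j$. By (2.2) and the binomial theorem,
$$\|z^\dagger(g)\Psi\|^2=1-\|z(\bar g)\Psi\|^2+\sum_{l\ge1}s_l\sum_{j=0}^l\binom lj(-1)^{l-j}\langle z(\bar g_j)\Psi,z(\bar g_{l-j})\Psi\rangle .$$
This is at most $1+2\sum|s_l|r^l\le2$. ∎

*Proof of Theorem C.* Let $q=\sup_\theta|S_0(\theta+i\pi/2)|<1$. Let $S=S_0^N$ with $N$ odd, and put $d=N^2$.

**Step 1: wedge-local operators.** For $1\le j\le d$ put
$$e_j(\theta)=\pi^{-1/4}e^{-(\theta-4j)^2/2},\qquad\psi_j(\theta)=e_j(\theta-i\pi/2),\qquad g_j=e^{-s\cosh\theta}e_j.$$
Then $\psi_j\in H^2$ and $\psi_j(\theta+i\pi)=\overline{\psi_j(\theta)}$.

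For small $r$, the Taylor coefficients of $S=-(-S_0)^N$ satisfy $\sum_{l\ge1}|s_l|r^l\le(1+Cr)^N-1$, with $C$ depending only on $S_0$. So Lemma 6 applies with $r=c/N$. Splitting $\psi_j$ over consecutive intervals $X$ of length $r$ gives
$$\|z^\dagger(\psi_j)\|\le\sqrt{2r}\sum_X\sup_X|\psi_j|\le Cr^{-1/2}.$$
By (F1), $\phi(\psi_j)\in\mathcal M'$ and $\|\phi(\psi_j)\|\le C_0\sqrt N$, with $C_0$ depending only on $S_0$.

Put $K=e^{\pi^2/4}$. Take $N$ so large that
$$N>6C_0^2,\qquad36d^2K^2q^N\le\tfrac1{10}.\tag{5.1}$$
Since $\langle e_i,e_j\rangle=e^{-4(i-j)^2}$, we can fix $s>0$ so small that the matrix $W_1=(\langle g_i,g_j\rangle)$ satisfies $\frac34\le W_1\le\frac54$.

Define $\Xi':\mathcal M'\to\mathcal H$ by
$$\Xi'B=J\,\Xi(s)(JBJ)=e^{-sH}\Delta^{-1/4}B\Omega .$$
It is nuclear if $\Xi(s)$ is. For $I=(i_1,\dots,i_n)\in\{1,\dots,d\}^n$ let $B_I=\phi(\psi_{i_1})\cdots\phi(\psi_{i_n})$. By (F2) and (2.3), the $n$-particle component of $\Xi'B_I$ is
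$$\Psi_I=z^\dagger(g_{i_1})\cdots z^\dagger(g_{i_n})\Omega .$$

**Step 2: the Gram matrix.** We claim that $\mathsf G_n=(\langle\Psi_I,\Psi_{I'}\rangle)$ satisfies
$$2^{-n}\le\mathsf G_n\le(3/2)^n.\tag{5.2}$$
By (2.3), $\mathsf G_n=\sum_{\tau\in\mathfrak S_n}\mathsf G(\tau)$, where
$$\mathsf G(\tau)_{II'}=\int S_\tau(\theta)\prod_kg_{i_k}(\theta_k)\,g_{i'_{\tau(k)}}(\theta_k)\,d\theta .$$
Let $Y=\{k:\tau(k)<k\}$, and let
$$|\tau|=\sum_{k\in Y}(k-\tau(k))=\tfrac12\sum_k|k-\tau(k)|,$$
which is half the displacement statistic of [DG].

Consider an inversion, that is, $a<b$ with $\tau(a)>\tau(b)$. If $a\in Y$, then $b\in Y$. For each $k$, the number of inversions $(a,k)$ minus the number of inversions $(k,b)$ equals $k-\tau(k)$. Summing over $k\in Y$ shows that exactly $|\tau|$ inversions have $a\notin Y$ and $b\in Y$.

Shift all variables $\theta_k$ with $k\in Y$ simultaneously by $i\pi/2$. Every argument of $S$ in $S_\tau$ stays in the strip, and exactly $|\tau|$ of them acquire imaginary part $\pi/2$. Since $|g_j(\theta+iy)|\le\sqrt K\,e_j(\theta)$ for $0\le y\le\pi/2$, we get
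$$|\mathsf G(\tau)_{II'}|\le K^nq^{N|\tau|}.$$

Call $\tau\in\mathfrak S_l$ indecomposable if it preserves no set $\{1,\dots,j\}$ with $1\le j<l$. In that case, for each such $j$, some $k>j$ has $\tau(k)\le j$. Hence $|\tau|\ge l-1$.

Let $W_l$ be the sum of $\mathsf G(\tau)$ over indecomposable $\tau\in\mathfrak S_l$. It is Hermitian, because $\mathsf G(\tau)^*=\mathsf G(\tau^{-1})$. We have $\sum_{\tau\in\mathfrak S_l}4^{-|\tau|}\le(\sum_{j\in\mathbb Z}2^{-|j|})^l=3^l$. So (5.1) gives, for $l\ge2$,
$$\|W_l\|\le(3dK)^l(4q^N)^{l-1}\le10^{-(l-1)}.$$

Splitting off the first indecomposable block of a permutation gives
$$\mathsf G_n=\sum_{l=1}^nW_l\otimes\mathsf G_{n-l},\qquad\mathsf G_0=1.$$
We show by induction that
$$\tfrac12\,(1\otimes\mathsf G_{n-1})\le\mathsf G_n\le\tfrac32\,(1\otimes\mathsf G_{n-1}).$$
The induction hypothesis gives $0\le1^{\otimes l}\otimes\mathsf G_{n-l}\le2^{l-1}(1\otimes\mathsf G_{n-1})$. Since $\sum_{l\ge2}5^{-(l-1)}=\frac14$, the sum of the terms with $l\ge2$ lies between $\pm\frac14(1\otimes\mathsf G_{n-1})$. The bounds on $W_1$ complete the induction, and (5.2) follows.

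**Step 3: contradiction.** Suppose that $\Xi'=\sum_j\ell_j(\cdot)\xi_j$ with $M=\sum\|\ell_j\|\|\xi_j\|<\infty$. For each $I$,
$$2^{-n}\le\|\Psi_I\|^2=\langle\Psi_I,\Xi'B_I\rangle\le(C_0\sqrt N)^n\sum_j\|\ell_j\|\,|\langle\Psi_I,\xi_j\rangle|.$$
Take the $\ell^2$-norm over the $d^n=N^{2n}$ words $I$. Minkowski's inequality and the upper bound in (5.2) give
$$(N/2)^n\le\big(C_0\sqrt{3N/2}\big)^nM\qquad\text{for all }n.$$
This contradicts $N>6C_0^2$. Hence $\Xi(s)$ is not nuclear, and $s_*(S)\ge s>0$.

**Step 4: a regular example.** Let
$$S_0(\zeta)=-\prod_{k\ge1}b_k(\zeta),\qquad b_k(\zeta)=\frac{2^k+i\sinh\zeta}{2^k-i\sinh\zeta}.$$
Each $b_k$ is a scattering function, and $b_k=1+O(2^{-k})$ on compact sets. So $S_0$ is a scattering function with $S_0(0)=-1$.

Put $x=\cosh\theta$ and choose $k\ge1$ with $x\le2^k\le2x$. Then
$$|S_0(\theta+i\pi/2)|\le\frac{2^k-x}{2^k+x}\le\frac13 .$$
For $\zeta=\theta+i\lambda$ with $|\lambda|\le\pi/6$,
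$$|2^k-i\sinh\zeta|^2=x^2+4^k+2^{k+1}x\sin\lambda-\cos^2\lambda\ge\tfrac14(x^2+4^k).$$
It follows that $|b_k(\zeta)|^2\le1+8\min(2^k/x,\,x/2^k)$. The sum of these minima over $k$ is bounded uniformly in $x$. Thus $S_0$ is bounded on $|\operatorname{Im}\zeta|\le\pi/6$. Since $S_0(i\pi-\zeta)=S_0(\zeta)$, it is regular. ∎

By Theorem B, the large odd powers of this $S_0$ satisfy $0<s_*<\infty$. The same holds for $S=-e^{iN\sinh\zeta}$ with $N$ large and odd.

## References

[AL] S. Alazzawi, G. Lechner, *Inverse scattering and local observable algebras in integrable quantum field theories*, Commun. Math. Phys. 354 (2017); arXiv:1608.02359.

[BC] H. Bostelmann, D. Cadamuro, *Fermionic integrable models and graded Borchers triples*, arXiv:2112.14686.

[BDL] D. Buchholz, C. D'Antoni, R. Longo, *Nuclear maps and modular structures I, II*, J. Funct. Anal. 88 (1990); Commun. Math. Phys. 129 (1990).

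[BL] D. Buchholz, G. Lechner, *Modular nuclearity and localization*, Ann. Henri Poincaré 5 (2004); arXiv:math-ph/0402072.

[BW] D. Buchholz, E. H. Wichmann, *Causal independence and the energy-level density of states in local quantum field theory*, Commun. Math. Phys. 106 (1986).

[CFLNZ] G. Camilo, T. Fleury, M. Lencsés, S. Negro, A. Zamolodchikov, *On factorizable S-matrices, generalized TTbar, and the Hagedorn transition*, arXiv:2106.11999.

[DG] P. Diaconis, R. L. Graham, *Spearman's footrule as a measure of disarray*, J. Roy. Statist. Soc. B 39 (1977).

[K] K. K. Kozlowski, *On convergence of form factor expansions in the infinite volume quantum Sinh-Gordon model in 1+1 dimensions*, arXiv:2007.01740.

[L05] G. Lechner, *On the existence of local observables in theories with a factorizing S-matrix*, J. Phys. A 38 (2005), 3045–3056.

[L08] G. Lechner, *Construction of quantum field theories with factorizing S-matrices*, Commun. Math. Phys. 277 (2008); arXiv:math-ph/0601022.

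[LS] G. Lechner, C. Scotford, *Deformations of half-sided modular inclusions and non-local chiral field theories*, arXiv:2111.03172.
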